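\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\msn}{m_{\tilde\nu}}

\begin{document}

\title{SHARPER SUSY PARAMETERS FROM DIJET MOMENTS\\ IN FOCUS-POINT-INSPIRED CASES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spectra in which only light chargino pairs are produced copiously at the ILC.
Moments of the dijet momentum in semileptonic events separate the production asymmetry from
the spin effect of the decay, whatever the decay dynamics. With the cross section and two
masses they fix $M_1$, $M_2$, $\mu$, $\tan\beta$ and the sneutrino mass at a single energy.
For the benchmark of Desch et al., and with a subset of the same data, all five errors
decrease. The sneutrino mass error falls from 100 to 67~GeV, and the range
$14\le\tan\beta\le31$ becomes $20\pm3$. A quarter of the luminosity already gives the
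sneutrino mass to 70~GeV. No LHC mass measurement and no $SU(2)$ slepton mass relation is
used. We also bound the precision that the production process can offer. The errors are
obtained analytically, at tree level and in linear approximation.
\end{abstract}

\section{Introduction}

If supersymmetry (SUSY) is found, its parameters should be measured without assuming how it
is broken. This is hardest when few superpartners can be produced. In focus-point and split
spectra the scalars lie at or above the TeV scale. If the higgsinos are heavy as well, a
linear collider may see little besides pairs of the light chargino. The gaugino masses
$M_1$ and $M_2$, the higgsino mass $\mu$, $\tan\beta$ and the sneutrino mass $\msn$ must
then be drawn from this one process.

The chargino direction cannot be reconstructed, so its decay products have to stand in for
it. The asymmetry of the hadronic system has been used in this way, with its relation to the
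chargino asymmetry taken from simulation~\cite{Feng}. Decay-independent ratios of spin
correlations and polarized cross sections give the chargino mixing angles~\cite{Choi}, and
the lepton forward--backward asymmetry probes a virtual sneutrino~\cite{MP}. A later one-loop
fit~\cite{Bharucha} uses the masses of further charginos and neutralinos, and spin tomography
with missing momenta has recently been developed for $\tau$ pairs~\cite{Ai26}. For the case
considered here, the best result known to us is the combined LHC/ILC fit of
Refs.~\cite{Moriond,Desch}, whose $1\sigma$ ranges are
\begin{gather}
M_1=60.00\pm0.35~{\rm GeV},\quad M_2=121.0\pm1.1~{\rm GeV},\quad
500\le\mu\le610~{\rm GeV},\nonumber\\
\msn=1995\pm100~{\rm GeV},\quad 14\le\tan\beta\le31. \label{old}
\end{gather}

That fit rests on the lepton asymmetry. This is the sum of a production term, which carries
$\msn$, and a spin term, which carries $\tan\beta$, and one number per energy cannot separate
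them. We show that the dijet in the same events separates them exactly, and we compute the
resulting gain.

\section{Reference Scenario: Light Gauginos and Heavy Scalars}

We use the point of Refs.~\cite{Moriond,Desch}: $M_1=60$, $M_2=121$, $\mu=540$ and
$\msn=1994$~GeV, $\tan\beta=20$, and squarks near 2~TeV. Its 416~GeV gluino has since been
excluded, but the point allows a direct comparison with Eq.~(\ref{old}). All parameters are
real, with $M_{1,2}>0$ and $\tan\beta>1$. We take $s_W^2=0.2315$, $m_Z=91.19$~GeV and
$m_W=c_Wm_Z$, and write $s_\beta=\sin\beta$, $c_\beta=\cos\beta$, $s_{2\beta}=\sin2\beta$.

It is convenient to trade $M_2$ and $M_1$ for the light chargino mass $m$ and the lightest
neutralino mass $m_0$. The eigenvalue equations of the chargino mass matrix give $M_2$ and the
mixing angles,
\begin{gather}
m^2(M_2^2+\mu^2+2m_W^2-m^2)=(M_2\mu-m_W^2s_{2\beta})^2,\label{char}\\
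\tan\phi_L=\frac{\sqrt2m_W(M_2c_\beta+\mu s_\beta)}{\mu^2+2m_W^2c_\beta^2-m^2},\qquad
\tan\phi_R=\frac{\sqrt2m_W(M_2s_\beta+\mu c_\beta)}{\mu^2+2m_W^2s_\beta^2-m^2}.\label{angles}
\end{gather}
The higgsino fractions are $x_{L,R}=\sin^2\phi_{L,R}$. In the basis
$(\tilde B,\tilde W^0,\tilde H^0_1,\tilde H^0_2)$, the last three rows of the neutralino
eigenvalue equation are solved by $(n_1,n_2,-n_3,n_4)$, where
\begin{gather}
n_1=\frac{m_Wn_2-\mu^2+m_0^2}{m_Zs_W},\qquad
n_2=\frac{m_W(m_0+\mu s_{2\beta})}{M_2-m_0},\nonumber\\
n_3=m_0c_\beta+\mu s_\beta,\qquad n_4=m_0s_\beta+\mu c_\beta .
\end{gather}
The first row then gives
\begin{equation}
M_1=m_0-m_Zs_W(m_0+\mu s_{2\beta})/n_1. \label{M1}
\end{equation}
Up to a common factor, the chiral couplings in $\tilde\chi^-_1\to\tilde\chi^0_1W^{-*}$ and
their axial-to-vector ratio are
\begin{equation}
f_L=n_2\cos\phi_L+\frac{n_3\sin\phi_L}{\sqrt2},\quad
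f_R=n_2\cos\phi_R+\frac{n_4\sin\phi_R}{\sqrt2},\quad
\rho=\frac{f_L-f_R}{f_L+f_R}. \label{rho}
\end{equation}
For large $\mu$ one has $f_L\to n_2+m_Ws_\beta^2$, $f_R\to n_2+m_Wc_\beta^2$ and $M_2\to m$, so
\begin{equation}
\rho\simeq\frac{(m-m_0)\,|\cos2\beta|}{m+m_0+2\mu\sin2\beta}. \label{rhoapp}
\end{equation}
Thus $\rho$ measures $\mu\sin2\beta$, the combination familiar from bino--wino
mixing~\cite{EFT}. At our point Eq.~(\ref{rhoapp}) gives 0.2028. We use the exact
Eqs.~(\ref{char})--(\ref{rho}), whose values and derivatives are listed in
Table~\ref{tab:mix}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & $x_L$ & $x_R$ & $\rho$ & $M_2$/GeV & $M_1$/GeV\\ \hline
value & 0.0469 & 0.0033 & 0.2034 & 121.0 & 60.0\\
$\partial/\partial\ln\mu$ & $-0.0993$ & $-0.0123$ & $-0.0780$ & $-6.89$ & $-1.27$\\
$\partial/\partial\ln\tan\beta$ & $-0.00076$ & $-0.00124$ & $0.0784$ & $-1.23$ & $-0.39$\\ \hline
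\end{tabular}
\caption{Mixing quantities and their derivatives at fixed $m$ and $m_0$. In addition,
$\partial M_2/\partial m=1.03$ and $\partial M_1/\partial m_0=1.01$.}
\label{tab:mix}
\end{table}

\subsection{Input from the LHC}

We use neither the dilepton edge nor a measured squark mass. Squarks enter through their
exchange in the hadronic decay~\cite{Choi}. For dijet momentum $q$, this adds to $f_{L,R}$ the terms
\begin{equation}
\tfrac12\cos\phi_{L,R}\,\big(n_2\mp\tfrac13 n_1\tan\theta_W\big)\,(m_W^2-q^2)/m_{\tilde q}^2 .
\end{equation}
They raise $\rho$ by $0.0047\,(1-q^2/m_W^2)(2~{\rm TeV}/m_{\tilde q})^2$, or by about 0.004 over
the decay spectrum at our point. We treat this shift as an unknown
$\Delta=0.004\pm0.004$, which covers all squark masses above about 1.5~TeV. This lower bound
is our only external input, and it matters only for $\tan\beta$.

\subsection{Observables at the ILC}

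We keep the experimental assumptions of Refs.~\cite{Moriond,Desch}. The masses are
$m=117.1\pm0.1$~GeV and $m_0=59.2\pm0.2$~GeV. There are four runs of 200~fb$^{-1}$, at
$\sqrt s=350$ and 500~GeV with $(P_{e^-},P_{e^+})=(\mp90\%,\pm60\%)$. The efficiency is
$\varepsilon=50\%$ and distributions are corrected for acceptance. The selected channels have
the branching fraction $B=0.34$, and 85.9\% of these events contain one lepton and two jets.
We use only the two $(-,+)$ runs, in which right-handed electrons contribute less than
$10^{-4}$ of the rate. The rates and their errors are taken from Ref.~\cite{Desch} and repeated
in Table~\ref{tab:ilc}.

\paragraph{Dijet moments.}
Let the charginos have velocity $b=(1-4m^2/s)^{1/2}$ and Lorentz factor $\gamma$. The dijet
mass fixes the dijet energy and velocity in the chargino rest frame,
\begin{equation}
E^*=\frac{m^2-m_0^2+q^2}{2m},\qquad v=\sqrt{1-q^2/E^{*2}} .
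\end{equation}
For each semileptonic event we form
\begin{equation}
u=\frac{q_\parallel}{\gamma E^*},\qquad y=\frac1b\Big(\frac{q^0}{\gamma E^*}-1\Big).
\end{equation}
Here $q^0$ is the laboratory energy of the dijet. Its momentum $q_\parallel$ is taken along the
$e^-$ beam if it comes from $\tilde\chi^-_1$, and along the $e^+$ beam otherwise. The two
samples are related by CP, and we describe the first. The lepton serves only to tag the charge.

Let $\Theta$ be the production angle. Let $L$ label the chargino flight direction, and $T$ the
direction of the part of the $e^-$ momentum perpendicular to it. If $\hat e$ is the dijet
direction in the chargino rest frame, the boost gives
\begin{equation}
y=v\,e_L,\qquad u=(b+v\,e_L)\cos\Theta+\frac v\gamma\,e_T\sin\Theta . \label{boost}
\end{equation}
Now sum over everything in the decay except $q$. The decay matrix is then a Hermitian
$2\times2$ matrix, covariant under rotations, with $\hat e$ as the only available vector. A chargino of
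polarization $\vec P$ therefore yields the distribution
\begin{equation}
F(q^2)\,\big[1+\kappa(q^2)\,\vec P\cdot\hat e\,\big]\,dq^2\,d\Omega/4\pi , \label{decay}
\end{equation}
with functions $F$ and $\kappa$ that we leave arbitrary. Define
\begin{equation}
k=\tfrac13\av{\kappa v},\quad C=\av{\cos\Theta},\quad
\Lambda_L=\av{P_L\cos\Theta},\quad \Lambda_T=\av{P_T\sin\Theta}/\gamma .
\end{equation}
The isotropic averages of $e_L^2$ and $e_T^2$ are $1/3$, those of $e_L^4$ and $e_L^2e_T^2$ are
$1/5$ and $1/15$, and odd powers average to zero. Equations~(\ref{boost}) and~(\ref{decay})
then give $\av{y^2}=\av{v^2}/3$ and
\begin{align}
\av{u}&=b\,C+k(\Lambda_L+\Lambda_T),\label{m1}\\
\av{uy}&=\av{y^2}\,C+b\,k\Lambda_L,\label{m2}\\
\av{u\,(3y^2/v^2-1)}&=\tfrac25\,k\,(2\Lambda_L-\Lambda_T).\label{m3}
\end{align}
The analysing power enters all three moments through the same number $k$. Eliminating
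$k\Lambda_L$ and $k\Lambda_T$, we obtain the sum rule
\begin{equation}
\big(b^2-\av{v^2}\big)\,\av{\cos\Theta}=\tfrac32\,\big\langle u\,[\,b\,(5y^2/v^2-1)-2y\,]\big\rangle .
\label{sumrule}
\end{equation}
Equations~(\ref{m1})--(\ref{sumrule}) are exact for any pair of narrow spin-$\frac12$ particles
produced at fixed energy, with one invisible particle of mass $m_0$ in the analysed decay. They
assume nothing about the production or decay couplings, and they include QCD radiation in the decay.

\paragraph{Production.}
In the MSSM the ratio $\Lambda_T/\Lambda_L$ is known, so the first two moments suffice. For left-handed
electrons the chiral charges are~\cite{Choi}
\begin{equation}
Q_{LL}=1+G\Big(1-\frac{x_L}{2c_W^2}\Big),\quad
Q_{LR}=1+G\Big(1-\frac{x_R}{2c_W^2}\Big)-\frac{(1-x_R)\,s}{2s_W^2\,(M^2-sbc/2)},\label{Q}
\end{equation}
where $c=\cos\Theta$, $M^2=\msn^2+s/2-m^2$ and $G=(1-2s_W^2)\,s/[2s_W^2(s-m_Z^2)]$. With
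$Q_{V,A}=(Q_{LL}\pm Q_{LR})/2$, the helicity amplitudes of Ref.~\cite{Choi} give
$d\sigma/dc\propto b\,\Sigma/s$ and
\begin{align}
\Sigma&=(2-b^2+b^2c^2)Q_V^2+b^2(1+c^2)Q_A^2+4bc\,Q_VQ_A,\label{Sigma}\\
\Sigma P_L&=-2c\,(Q_V^2+b^2Q_A^2)-2b(1+c^2)Q_VQ_A,\\
\Sigma P_T&=-(2/\gamma)\sin\Theta\;Q_V(Q_V+bc\,Q_A).
\end{align}
We expand the sneutrino propagator to first order in $sb/2M^2\le0.027$:
\begin{equation}
Q_V=Q_0(1-\zeta c),\qquad Q_A=Q_0(\eta+\zeta c),\qquad
\zeta=\frac{(1-x_R)\,b\,s^2}{8s_W^2M^4Q_0}.
\end{equation}
Integration over $c$, dropping terms of order $\eta\zeta$, yields
\begin{gather}
\sigma\propto\frac bs\,Q_0^2\,(3-b^2+2b^2\eta^2+2b\zeta),\label{rate}\\
C=\frac{2b\,\hat\eta}{3-b^2},\quad \Lambda_L=\frac{-1}{3-b^2},\quad
\Lambda_T=\frac{-2(1-b^2)}{3-b^2},\qquad
\hat\eta\equiv\eta-\Big(\frac1b-\frac b5\Big)\zeta .\label{CL}
\end{gather}
The relative corrections to Eq.~(\ref{CL}) are of order $\eta^2$ and $\zeta$, about $10^{-3}$.
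Inserting it in Eqs.~(\ref{m1}) and~(\ref{m2}) gives
\begin{equation}
\begin{pmatrix}\av u\\ \av{uy}\end{pmatrix}=D\begin{pmatrix}\hat\eta\\ k\end{pmatrix},\qquad
D=\frac1{3-b^2}\begin{pmatrix}2b^2&-(3-2b^2)\\ 2b\av{y^2}&-b\end{pmatrix}. \label{D}
\end{equation}
Every entry of $D$ is measured. The matrix is invertible when $b^2\ne(3-2b^2)\av{y^2}$, which
holds at both energies. Hence $\hat\eta$ and $k$ are obtained separately, with no model of the decay.

\paragraph{Decay.}
The decay model is needed only to interpret $k$ and to predict the statistical errors. Put
$z=q^2/m^2$, $r=m_0/m$, $a_\pm=(1\pm r)^2$ and $\lambda=(a_+-z)(a_--z)$. For chargino spin
along $\pm\hat e$, the squared helicity amplitudes~\cite{KK} for a longitudinal and a transverse
$W^*$ are proportional to
\begin{equation}
\big[(1+r)\sqrt{a_--z}\pm\rho(1-r)\sqrt{a_+-z}\,\big]^2,\qquad
2z\big[\sqrt{a_--z}\mp\rho\sqrt{a_+-z}\,\big]^2 .
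\end{equation}
The signs are those of $\tau^-\to\pi^-\nu$ in the limit $\rho=1$, $r=z=0$. Adding the two gives
\begin{gather}
F\propto\frac{\sqrt\lambda\;H}{(m_W^2/m^2-z)^2},\qquad
\kappa=\frac{2\rho\sqrt\lambda\,(1-r^2-2z)}{H},\nonumber\\
H=(a_--z)(a_++2z)+\rho^2(a_+-z)(a_-+2z),
\end{gather}
and $v=\sqrt\lambda/(1-r^2+z)$. With $z=a_-(1-\tau^2)$ the integrands are smooth and even in
$\tau$. The four positive nodes of the eight-point Gauss rule give
\begin{equation}
k=\frac{0.422\,\rho}{1+3.478\rho^2},\quad
\av{v^2}=\frac{0.529+1.143\rho^2}{1+3.478\rho^2},\quad
\av{v^4}=\frac{0.347+0.593\rho^2}{1+3.478\rho^2}. \label{kmom}
\end{equation}
Including $\Delta$, we have $\rho=0.207$. Then $k=0.076$, $dk/d\rho=0.272$, $\av{v^2}=0.503$
and $\av{v^4}=0.324$. The other root of the first equation, $\rho=1.39$, would give
$\av{v^2}=0.35$ and is easily rejected.

\paragraph{Statistical errors.}
For $N$ semileptonic events, the sample means of $u$ and $uy$ are uncorrelated with the event
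count. Their covariance is at most $S/N$, where $S$ is the matrix of uncentred second moments.
These moments are even under reversal of the beam axis, so the spin terms enter only at order
$k\eta$, a 1\% effect. With $c_2=\av{\cos^2\Theta}=(1-b^2/5)/(3-b^2)$, Eq.~(\ref{boost}) gives
\begin{align}
S_{11}=\av{u^2}&=c_2\big(b^2+\tfrac13\av{v^2}\big)+(1-c_2)\av{v^2}/3\gamma^2,\nonumber\\
S_{12}=\av{u^2y}&=\tfrac23\,c_2\,b\,\av{v^2},\\
S_{22}=\av{u^2y^2}&=c_2\big(\tfrac13b^2\av{v^2}+\tfrac15\av{v^4}\big)+(1-c_2)\av{v^4}/15\gamma^2 .\nonumber
\end{align}
The inverse covariance of $(\hat\eta,k)$ is $NI$, with $I=D^TS^{-1}D$. The numbers are
collected in Table~\ref{tab:ilc}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}\hline
$\sqrt s$/GeV & 350 & 500\\ \hline\hline
$\sigma B\varepsilon$/fb & $1062.5\pm4.0$ & $521.6\pm2.3$\\
$N$ & 182\,500 & 89\,600\\ \hline
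$b,\ Q_0$ & $0.743,\ 2.191$ & $0.884,\ 2.114$\\
$\eta,\ \zeta$ & $0.0069,\ 0.00017$ & $0.0231,\ 0.00084$\\
$\av u,\ \av{uy}$ & $-0.056,\ -0.022$ & $-0.034,\ -0.027$\\
$S_{11},\ S_{12},\ S_{22}$ & $0.309,\ 0.0906,\ 0.0634$ & $0.383,\ 0.1126,\ 0.0773$\\
$I_{\eta\eta},\ I_{\eta k},\ I_{kk}$ & $0.683,\ -1.066,\ 2.099$ & $1.412,\ -0.846,\ 2.070$\\ \hline
$\partial\ln\sigma/\partial(\ln\mu,\ln\msn)$ & $0.0416,\ 0.0585$ & $0.0416,\ 0.1165$\\
$\partial\hat\eta/\partial(\ln\mu,\ln\msn)$ & $0.0160,\ -0.0290$ & $0.0159,\ -0.0589$\\ \hline
\end{tabular}
\caption{Quantities for the $(-,+)$ runs. The rates are from Ref.~\cite{Desch}, and their errors
include the polarization uncertainty. The derivatives follow from Eqs.~(\ref{Q}), (\ref{rate}),
(\ref{CL}) and Table~\ref{tab:mix}, at fixed $\rho$, $m$ and $m_0$.}
\label{tab:ilc}
\end{table}

\paragraph{Comparison with the earlier calculation.}
Equation~(\ref{rate}) gives $\sigma(500)/\sigma(350)=0.492$, against the tabulated
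0.491.\footnote{With $\alpha=1/128$ and our $s_W^2$, the absolute cross sections come out 13\%
below those of Ref.~\cite{Desch}. We keep the tabulated event numbers, so that the two analyses
have the same statistics.} Our decay couplings reproduce the chargino width of 2.3~keV quoted
in Ref.~\cite{Desch}. For a lepton with analysing power $\kappa_\ell$, the same averaging as
above gives
\begin{equation}
A_{\rm FB}\simeq\frac32\Big[d\,C-\kappa_\ell\,\frac{1-b\,d}{3-b^2}\Big],\qquad
d=\frac1b-\frac{1-b^2}{2b^2}\ln\frac{1+b}{1-b}.
\end{equation}
The published 4.42\% at 350~GeV fixes $\kappa_\ell=-0.115$. We then find 4.66\% at 500~GeV,
against the published 4.62\%.

\section{Determination of Parameters}

One energy is enough to solve for the parameters. The moments give $\hat\eta$ and $k$ through
Eq.~(\ref{D}), and the rate gives $Q_0$. Inverting Eq.~(\ref{Q}) at $c=0$, we find
\begin{align}
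x_L&=2c_W^2\Big[1-\frac{Q_0(1+\eta)-1}{G}\Big],\\
\msn^2&=m^2-\frac s2+\frac{s\,(1-x_R)/2s_W^2}{1+G\,(1-x_R/2c_W^2)-Q_0(1-\eta)} .
\end{align}
Next, $k$ gives $\rho$ through Eq.~(\ref{kmom}). The pair $(x_L,\rho)$ fixes $\mu$ and
$\tan\beta$, as is evident from $x_L\simeq2m_W^2s_\beta^2/\mu^2$ and Eq.~(\ref{rhoapp}).
Equations~(\ref{char}) and~(\ref{M1}) supply $M_2$ and $M_1$. The small quantities $x_R$ and
$\zeta$ are included by iteration.

To obtain the errors we fit $(\ln\mu,\ln\msn,k)$. Let $g$ and $h$ be the vectors in the last two
rows of Table~\ref{tab:ilc}, and let $p=(\delta\ln\mu,\delta\ln\msn)$. Each run contributes
\begin{equation}
\chi^2=\Big(\frac{g\cdot p}{\delta\sigma/\sigma}\Big)^2
+N\big[I_{\eta\eta}(h\cdot p)^2+2I_{\eta k}(h\cdot p)\,\delta k+I_{kk}\,\delta k^2\big].
\label{chi}
\end{equation}
As in Ref.~\cite{Desch}, $B$ is held fixed and the two rate errors are independent. The inverse
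covariance matrices are
\begin{equation}
{\cal F}_{350}=\begin{pmatrix}154&114&-3121\\114&346&5635\\-3121&5635&383000\end{pmatrix},\quad
{\cal F}_{500}=\begin{pmatrix}121&131&-1206\\131&1137&4462\\-1206&4462&185500\end{pmatrix}.
\end{equation}
Inverting their sum gives $\delta\ln\mu=0.078$, $\delta\ln\msn=0.034$ and $\delta k=0.0017$.
The remaining errors follow, with correlations included, from Table~\ref{tab:mix} and
\begin{equation}
\delta\ln\tan\beta=0.994\,\delta\ln\mu+12.75\,\big(\delta k/0.272-\delta\Delta\big).
\end{equation}
The result is
\begin{gather}
M_1=60.00\pm0.25~{\rm GeV},\quad M_2=121.0\pm0.7~{\rm GeV},\quad \mu=540\pm42~{\rm GeV},\nonumber\\
\msn=1994\pm67~{\rm GeV},\quad \tan\beta=20\pm3. \label{new}
\end{gather}
Every error is smaller than in Eq.~(\ref{old}). The data are nearly linear in $\mu^{-2}$ and
$\msn^{-2}$, so the intervals are slightly skewed: about 502--588~GeV for $\mu$ and
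1930--2065~GeV for $\msn$. As a test of the linear treatment, we keep only the rate terms in
Eq.~(\ref{chi}). This gives $\delta\msn=200$~GeV, in agreement with the range 1800--2210~GeV
of the full fit without asymmetries in Ref.~\cite{Desch}.

Table~\ref{tab:res} shows two other uses of the luminosity. The 500~GeV run alone already
improves on Eq.~(\ref{old}) for all parameters except $\mu$, where it is comparable. Spending
the whole 800~fb$^{-1}$ on $(-,+)$ running, with the polarization part of the rate error
unchanged, halves the earlier error on $\msn$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Analysis & ${\cal L}$/fb$^{-1}$ & $\delta M_1$ & $\delta M_2$ & $\delta\mu$ & $\delta\msn$ & $\tan\beta$\\ \hline\hline
LHC/ILC fit~\cite{Moriond,Desch} & 800 & 0.35 & 1.1 & 55 & 100 & 14--31\\ \hline
Moments, 500 GeV only & 200 & 0.29 & 0.94 & 57 & 70 & $20\pm4.0$\\
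Moments, both $(-,+)$ runs & 400 & 0.25 & 0.70 & 42 & 67 & $20\pm3.0$\\
Moments, $(-,+)$ runs doubled & 800 & 0.23 & 0.55 & 33 & 50 & $20\pm2.3$\\ \hline
\end{tabular}
\caption{$1\sigma$ errors, with masses in GeV. The earlier error on $\mu$ is the half-width of
its range.}
\label{tab:res}
\end{table}

\paragraph{Neglected effects.}
At fixed $\mu$, the error on $\rho$ changes the rates by less than $10^{-4}$. The mass errors
change them by at most $4\times10^{-4}$, and change the predicted $k$ by less than 0.5\%. An
error on $m_0$ or on the jet energy scale also multiplies $q^\mu/E^*$ by a factor $1+\epsilon$,
so that $\delta u=\epsilon u$ and $\delta y=\epsilon(y+1/b)$. The mean
$\av y\simeq-4bk\eta/(3-b^2)$ calibrates $\epsilon$ to $b\sqrt{\av{y^2}/N}\approx10^{-3}$. The
remaining shift of the moments is below 0.2 standard deviations. Added in quadrature, these
effects change the errors by a few per cent at most.

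The branching fraction need not be taken from theory. Under lepton universality, the ratio $R$
of dileptonic to semileptonic events fixes it, with $\delta\ln B=0.48\,\delta\ln R=0.0025$.
Adding this as a common error on both rates gives $\delta\msn=70$~GeV and $\delta\mu=47$~GeV,
still below Eq.~(\ref{old}).

\paragraph{Limit on further improvement.}
The decays and the detector perform a measurement on the state of the chargino pair. For a
normalized pure state $\psi(\eta)$, no measurement has a Fisher information larger than
$4(\av{\psi'|\psi'}-|\av{\psi|\psi'}|^2)$~\cite{BC}; collider applications are discussed in
Ref.~\cite{Ai25}. At $\zeta=0$ our state, including the direction and both spins, is
proportional to $|V\rangle+\eta|A\rangle$. The amplitudes are real, and by Eq.~(\ref{Sigma}) the
two components are orthogonal, with $\omega=\av{A|A}/\av{V|V}=2b^2/(3-b^2)$. The information per
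event is therefore at most
\begin{equation}
\frac{4\omega}{(1+\omega\eta^2)^2}\le\frac{8b^2}{3-b^2}. \label{QFI}
\end{equation}
Projecting the $\zeta$ term on $|A\rangle$ replaces $\eta$ by $\eta-\zeta/2b$, and the
remainder adds about 0.1\% to the information. The derivative of this combination with respect
to $\ln\msn$ is $-0.0293$ at 350~GeV and $-0.0601$ at 500~GeV.

We apply Eq.~(\ref{QFI}) to all 212\,500 and 104\,300 selected events and add the rate terms
of Eq.~(\ref{chi}). The information matrix for $(\ln\mu,\ln\msn)$ then has diagonal entries 384
and 2331 and off-diagonal entry $-40$. The Cram\'er--Rao inequality gives
\begin{equation}
\delta\msn\gtrsim41~{\rm GeV},\qquad \delta\mu\gtrsim28~{\rm GeV}.
\end{equation}
These limits hold for every unbiased analysis of the two runs that draws no information from
sfermion exchange in the decays, even one with a perfect detector and known $\rho$. The errors
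in Eq.~(\ref{new}) exceed them by factors of 1.6 and 1.5.

\section{Conclusions}

Moments of the dijet momentum determine the mean chargino production angle exactly, for any
decay dynamics. In the MSSM two of them also isolate the axial coupling in the decay, which
measures $\mu\sin2\beta$. Once the two light masses are known, one polarized ILC run therefore fixes $M_1$,
$M_2$, $\mu$, $\tan\beta$ and $\msn$, and the LHC need only exclude light squarks. On a subset
of the data of the earlier LHC/ILC fit, the error on $\msn$ falls by a third and the range of
$\tan\beta$ by almost a factor of three. The gain in $\mu$ is smaller, and the production
process cannot give it to better than about 5\% with these events.

The quoted errors are projections around the nominal point, and they do not address the sign
of $M_1$ or complex phases. Like Eq.~(\ref{old}), they are obtained at tree level without a
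detector simulation. The dijet momentum is harder to measure than the lepton direction, and
initial-state radiation and loop corrections~\cite{Bharucha} must be included before the method
is applied to data.

\end{document}
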